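\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ov}{\overline}
\newcommand{\lm}{\lambda}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\bp}{\mathbf p}
\newcommand{\bI}{\mathbf I}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
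\title[Rees's theorem and Itoh's conjecture]{Local Cohomology of Multigraded
Rees Algebras, Rees's Theorem and Itoh's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Key words: normal Hilbert polynomial, joint reduction, local cohomology
of Rees algebra, normal reduction number, Itoh's conjecture}

\begin{abstract}
Let $I_1,\dots,I_d$ be $\m$-primary ideals in an analytically unramified
Cohen-Macaulay local ring $(R,\m)$ of dimension $d$. For $d=2$, Masuti and Verma
characterized the equations of a good joint reduction by normal Hilbert
coefficients and by local cohomology. We extend their theorem to all $d$, and we
determine what remains true when the joint reduction is not good. In every
dimension the top local cohomology for the generic joint reduction detects
exactly the equations for large powers. For $d=3$ we characterize normal joint
reduction number zero with no extra hypothesis. Examples show that no such
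characterization exists for $d\geq4$, and that Itoh's conjecture on the
vanishing of $\ov e_3$ is false, even for normal ideals in regular local rings.
\end{abstract}
\maketitle

\section{Introduction}

Let $(R,\m)$ be an analytically unramified Cohen-Macaulay local ring of
dimension $d\geq2$ with infinite residue field $\kappa$. Write $\ov I$ for the
integral closure of an ideal $I$, and $\lm$ for length. We call $I$
\emph{complete} if $I=\ov I$, and \emph{normal} if all its powers are complete.
If $I$ is $\m$-primary, then $\lm(R/\ov{I^n})$ agrees for large $n$ with the
\emph{normal Hilbert polynomial}
$$\ov P_I(n)=\sum_{i=0}^d(-1)^i\,\ov e_i(I)\binom{n+d-i-1}{d-i}.$$
For a minimal reduction $Q$ of $I$, let $\ov r_Q(I)$ be the least $r$ such that
$\ov{I^{n+1}}=Q\ov{I^n}$ for all $n\geq r$.

Fix $\m$-primary ideals $I_1,\dots,I_d$. Let $\be_1,\dots,\be_d$ be the standard
basis of $\ZZ^d$ and $\one=\sum\be_i$. For $A\subseteq\{1,\dots,d\}$ put
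$\bk_A=\sum_{i\in A}k_i\be_i$ and $I_A=\prod_{i\in A}I_i$. With $I^n=R$ for
$n\leq0$, set
$$F(\bn)=\ov{I_1^{n_1}\cdots I_d^{n_d}},\qquad \ov H(\bn)=\lm(R/F(\bn)),\qquad
\ov{\mathcal R'}=\bigoplus_{\bn\in\ZZ^d}F(\bn)\,t_1^{n_1}\cdots t_d^{n_d}.$$
A sequence $\ba=(a_1,\dots,a_d)$ with $a_i\in I_i$ is a \emph{joint reduction} if
\begin{equation}\label{jr}
F(\bm+\one)=\sum_{i=1}^d a_iF(\bm+\one-\be_i)
\end{equation}
for all $\bm\gg\zero$. If \eqref{jr} holds for all $\bm\geq\zero$, the
\emph{normal joint reduction number is zero} with respect to $\ba$. A joint
reduction is \emph{good} if
$(a_i:i\in A)\cap F(\bm)=\sum_{i\in A}a_iF(\bm-\be_i)$ for all proper subsets $A$
and all $\bm\geq\one_A$. We write
$$L^j_{\bn}=[H^j_{(a_1t_1,\dots,a_dt_d)}(\ov{\mathcal R'})]_{\bn}.$$
Let $e(\bI)=e(I_1|\cdots|I_d)$ be the mixed multiplicity. For $\bn\geq\zero$ and
$\bk\geq\one$ put
$$\chi_{\bn}(\bk)=e(\bI)\,k_1\cdots k_d-\sum_{A}(-1)^{d-|A|}\,\ov H(\bn+\bk_A).$$
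For large $k$ the function $\chi_{\bn}(k\one)$ is a polynomial, which we denote
by $\Phi_{\bn}(k)$. For instance
$$\Phi_{\zero}(k)=e(\bI)k^d-\sum_{A\neq\emptyset}(-1)^{d-|A|}\,\ov P_{I_A}(k),
\qquad \Phi_{\zero}(0)=\sum_{A\neq\emptyset}(-1)^{|A|-1}\,\ov e_d(I_A).$$
This paper compares four conditions on $\bn\in\NN^d$ and a joint reduction $\ba$:
\begin{enumerate}
\item the polynomial $\Phi_{\bn}$ is zero;
\item $L^d_{\bn}=0$;
\item equation \eqref{jr} holds for all $\bm\geq\bn$;
\item $F(\bn+\bk)=\sum_i a_i^{k_i}F(\bn+\bk-k_i\be_i)$ for all $\bk\gg\zero$.
\end{enumerate}
For $\bn=\zero$, condition (4) says that $I_1^{k_1},\dots,I_d^{k_d}$ have normal
joint reduction number zero with respect to $a_1^{k_1},\dots,a_d^{k_d}$ for all
$\bk\gg\zero$.

Suppose $d=2$. Then $\Phi_{\bn}$ is the constant computed in
\cite[Theorem 3.5]{MV}, and
$\Phi_{\zero}=\ov e_2(I_1)+\ov e_2(I_2)-\ov e_2(I_1I_2)$. Rees
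\cite[Theorem 2.5]{R81} proved that (1) and (3) are equivalent for $\bn=\zero$.
The main theorem of Masuti and Verma \cite[Theorem 1.2]{MV} is the equivalence of
(1), (2) and (3) for every $\bn$ and every good joint reduction. D'Cruz and
Masuti \cite{DM} treated ordinary powers in dimension two, where the analogue of
(4) also appears. For $d=3$ and $\bn=\zero$, Masuti, Puthenpurakal and Verma
\cite{MPV} showed that (2), (3) and $\Phi_{\zero}(0)=0$ are equivalent, provided
that $\ba$ is good and the filtration also has a good complete reduction. They
point out that no analogue of Rees's theorem is known in arbitrary dimension.
Cohomological conditions which imply joint reduction equations were given by
Sarkar and Verma \cite{SV}.

Our first result holds in all dimensions. Choose generators $y_{ij}$ of $I_i$ and
indeterminates $z_{ij}$. The \emph{generic joint reduction} $\ba^*$ consists of
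the elements $a_i^*=\sum_jz_{ij}y_{ij}$ of $R^*=R[z]_{\m R[z]}$. For it the
conditions are read in $R^*$. A property holds for \emph{general} $\ba$ if it
holds for $a_i=\sum_j\zeta_{ij}y_{ij}$ whenever the residues of the
$\zeta_{ij}\in R$ lie in a suitable nonempty Zariski open set.

\begin{theorem}\label{A}
Let $d\geq2$ and $\bn\in\NN^d$.

{\rm(a)} Let $\ba$ be a joint reduction such that $L^j_{\bm}=0$ for
$2\leq j\leq d-1$ and $\bm\geq\bn$. This is no restriction if $d=2$, and it holds
for all $d$ if $\ba$ is good. Then {\rm(1), (2), (3), (4)} are equivalent, and
$\lm(L^d_{\bn})=\lim_{k\to\infty}\Phi_{\bn}(k)$, which may be infinite.

{\rm(b)} With no further hypothesis, the following are equivalent:
{\rm(2)} for $\ba^*$; {\rm(4)} for $\ba^*$; {\rm(4)} for some joint reduction in
$R$; {\rm(4)} for general $\ba$.
\end{theorem}

For $d=2$, part (a) is the theorem of Masuti and Verma for an arbitrary joint
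reduction. Part (b) is a multigraded counterpart of a theorem of Hoa \cite{Hoa}
on reduction numbers of large powers of one ideal. In dimension three, Rees's
theorem extends with no hypothesis on the joint reduction.

\begin{theorem}\label{B}
Let $d=3$, $\bn=\zero$, and let $\ba$ be any joint reduction.

{\rm(a)} The following statements are equivalent:
\begin{itemize}
\item[(i)] the normal joint reduction number is zero with respect to $\ba$;
\item[(ii)] $\chi_{\zero}(\bk)=0$ for all $\bk\geq\one$;
\item[(iii)] $L^3_{\zero}=0$ and $L^2_{r\be_i}=0$ for all $r\geq1$ and $i=1,2,3$;
\item[(iv)] $L^j_{\bm}=0$ for all $j$ and all $\bm\geq\zero$.
\end{itemize}

{\rm(b)} Condition {\rm(1)}, condition {\rm(2)} for $\ba^*$, and condition
{\rm(4)} for $\ba$ are equivalent.
\end{theorem}

One would like (1), (2) and (3) to be equivalent in every dimension, at least for
the generic joint reduction. This is false.

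\begin{theorem}\label{C}
Let $\bn=\zero$. In each of the following cases there is a normal $\m$-primary
ideal $I$ such that $I_1=\dots=I_d=I$ has the stated properties.

{\rm(a)} For every $d\geq3$, with $R$ regular: {\rm(1)} and {\rm(2)} hold, but
{\rm(3)} fails for every joint reduction.

{\rm(b)} For every $d\geq4$, with $R$ regular: {\rm(1)} fails, and {\rm(3)} holds
for one joint reduction and fails for another, although the $R$-modules
$L^j_{\bm}$, $\bm\geq\zero$, are the same for both.

{\rm(c)} For every $d\geq4$: {\rm(1)} holds, but {\rm(2)} fails for every joint
reduction.
\end{theorem}

So for $\bn=\zero$ and the generic joint reduction, the valid implications
between two of the conditions are precisely the following and their consequences:
$$\begin{array}{ll}
d=2: & (3)\Leftrightarrow(4)\Leftrightarrow(2)\Leftrightarrow(1),\\
d=3: & (3)\Rightarrow(4)\Leftrightarrow(2)\Leftrightarrow(1),\\
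d\geq4: & (3)\Rightarrow(4)\Leftrightarrow(2).
\end{array}$$
By Theorem \ref{C}(b), for $d\geq4$ neither $\ov H$ nor the $R$-modules
$L^j_{\bm}$ can decide whether a given joint reduction satisfies (3). Thus
Theorem \ref{B}(a) does not extend beyond dimension three.

Itoh \cite{I92} conjectured that in an analytically unramified Gorenstein local
ring of dimension at least three, $\ov e_3(I)=0$ implies $\ov r_Q(I)\leq2$, and
hence that $\bigoplus\ov{I^n}/\ov{I^{n+1}}$ is Cohen-Macaulay. He proved this for
$\ov I=\m$. See \cite{CPR,GMV,KM,MORT} for further results. The ideals of Theorem
\ref{C}(a) disprove the conjecture.

\begin{corollary}\label{D}
For all $d\geq3$ and $r\geq3$ there is a normal $\m$-primary ideal $I$ in a
regular local ring of dimension $d$ with $\ov e_3(I)=0$ and $\ov r_Q(I)\geq r$
for every minimal reduction $Q$. For $d=r=3$ one may take
$$I=\m\,(x^4-z^4,\;y^4-z^4)+\m^6\ \subset\ \mathbb C[x,y,z]_{(x,y,z)},$$
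whose associated graded ring is not Cohen-Macaulay.
\end{corollary}

Proofs of Itoh's conjecture have been claimed by Puthenpurakal, for normal ideals
in \cite[Theorem 7.1]{P1} and in general in \cite[Theorem 1.2]{P2}. The displayed
ideal contradicts both statements. We do not identify the step at which those
arguments fail. The proof of Corollary \ref{D} is a direct computation which is
independent of Sections 2--4. Our ideals are modelled on an example of Huckaba
and Huneke \cite{HH}, which has $\ov e_3=1$.

Section 2 contains the facts that we need about Koszul complexes.

Theorem \ref{A} is proved in Section 3, and Theorem \ref{B} in Section 4.

In Section 5 we prove Theorem \ref{C} and Corollary \ref{D}. We also show by
examples that the statements in Theorem \ref{B} cannot be simplified.

Unexplained terminology is as in \cite{BH} and \cite{HS}.

\section{Preliminary Results}

By a \emph{valuation} we mean the order function of a homomorphism from $R$ to a
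discrete valuation ring whose kernel is a minimal prime. We use the following
known results.
\begin{itemize}
\item $x\in\ov J$ if and only if $v(x)\geq v(J)$ for all valuations $v$
\cite[Chapter 6]{HS}.
\item $\bigoplus_{\bn\geq\zero}F(\bn)$ is a finite module over
$R[I_1t_1,\dots,I_dt_d]$; see \cite{R61} and \cite[Chapter 9]{HS}. Hence $\ba$ is
a joint reduction if and only if $\sum_ia_i\prod_{j\neq i}I_j$ is a reduction of
$I_1\cdots I_d$. Equivalently, for each valuation $v$ there is an $i$ with
$v(a_i)=v(I_i)$.
\item Joint reductions exist. Each is a regular sequence, and
$\lm(R/(\ba))=e(\bI)$; see \cite{R84} and \cite[Theorem 17.4.9]{HS}.
\item (Huneke \cite{Hun}, Itoh \cite{I88}.) If $Q$ is generated by a regular
sequence, then $Q\cap\ov{Q^2}=Q\ov Q$.
\end{itemize}

Let $\ba$ be a joint reduction and $T_i=a_it_i$. For $\bn\geq\zero$ and
$\bk\geq\one$, let $K_{\bn}(\bk)$ be the degree $\bn$ part of the Koszul cochain
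complex of $\ov{\mathcal R'}$ on $T_1^{k_1},\dots,T_d^{k_d}$. Its $p$-th term is
$\bigoplus_{|A|=p}F(\bn+\bk_A)$, and its top cohomology is
$$N_{\bn}(\bk)=\frac{F(\bn+\bk)}{\sum_ia_i^{k_i}F(\bn+\bk-k_i\be_i)}.$$
Multiplication by $a_i$ maps $N_{\bn}(\bk)$ to $N_{\bn}(\bk+\be_i)$. By
\cite[Section 3.5]{BH},
\begin{equation}\label{limit}
L^j_{\bn}=\varinjlim_kH^j(K_{\bn}(k\one)),\qquad
L^d_{\bn}=\varinjlim_kN_{\bn}(k\one).
\end{equation}
The Koszul cohomology is $(T)$-torsion, so tensoring with the \v Cech complex on
$T$ does not change it. This gives a spectral sequence
\begin{equation}\label{ss}
E_1^{p,j}=\bigoplus_{|A|=p}L^j_{\bn+\bk_A}\ \Longrightarrow\
H^{p+j}(K_{\bn}(\bk)).
\end{equation}
Let $\bk^{(i)}$ be $\bk$ with its $i$-th entry replaced by $1$. The factorization
$T_i^{k_i+1}=T_i^{k_i}T_i$ gives a long exact sequence
\begin{equation}\label{les}
\cdots\to H^j(K_{\bn}(\bk^{(i)}))\to H^j(K_{\bn}(\bk+\be_i))\to
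H^j(K_{\bn+\be_i}(\bk))\to\cdots.
\end{equation}

\begin{lemma}\label{allk}
Condition {\rm(3)} holds if and only if $N_{\bn}(\bk)=0$ for all $\bk\geq\one$.
In particular ${\rm(3)}\Rightarrow{\rm(4)}\Rightarrow{\rm(2)}$.
\end{lemma}
\begin{proof}
Put $N_{\bn}(\bk)=0$ if some $k_i$ is zero. If (3) holds, then
$N_{\bn}(\bk)=\sum a_iN_{\bn}(\bk-\be_i)$ for $\bk\geq\one$, and we induct on
$|\bk|=\sum k_i$. The converse holds because
$a_i^{k_i}F(\bn+\bk-k_i\be_i)\subseteq a_iF(\bn+\bk-\be_i)$. The last assertion
follows from \eqref{limit}.
\end{proof}

Part (c) of the next lemma is a multigraded form of a vanishing theorem of Itoh
\cite[Theorem 2]{I88}.

\begin{lemma}\label{low}
For every joint reduction, and all $\bn\geq\zero$ and $\bk\geq\one$:

{\rm(a)} $\sum_j(-1)^{d-j}\lm(H^j(K_{\bn}(\bk)))=\chi_{\bn}(\bk)$;

{\rm(b)} $H^j(K_{\bn}(\bk))=0$ and $L^j_{\bn}=0$ for $j=0,1$;

{\rm(c)} if $d\geq3$, then $H^2(K_{\zero}(\bk))=0$.
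\end{lemma}
\begin{proof}
The complex $K=K_{\bn}(\bk)$ is a subcomplex of the Koszul complex of $R$ on
$a_1^{k_1},\dots,a_d^{k_d}$. The latter has cohomology only in degree $d$, of
length $e(\bI)k_1\cdots k_d$. The quotient complex $\ov K$ has terms
$\bigoplus_{|A|=p}R/F(\bn+\bk_A)$. This proves (a), and shows that $H^0(K)=0$ and
$H^j(K)\cong H^{j-1}(\ov K)$ for $0<j<d$.

(b) Suppose $a_i^{k_i}x\in F(\bn+k_i\be_i)$ for all $i$. Given a valuation $v$,
choose $i$ with $v(a_i)=v(I_i)$. Then $v(x)\geq\sum n_jv(I_j)$. So $x\in F(\bn)$,
and $H^0(\ov K)=0$.

(c) Replacing $I_i$ and $a_i$ by their $k_i$-th powers, we may assume $\bk=\one$.
A $1$-cocycle of $\ov K$ is represented by $x_1,\dots,x_d\in R$ with
$a_ix_j-a_jx_i\in\ov{I_iI_j}$. We must show that $x_i\in\ov{I_i}$. Put
$J=I_1\cdots I_d$ and $J_i=\prod_{j\neq i}I_j$, and let
$U=\sum_iJ_i\,(a_i,x_i)\subseteq R^2$. By bilinearity,
$$yw'-y'w\in\ov{J^2}\quad\text{for all }(y,w),(y',w')\in U.$$
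The first coordinates of the elements of $U$ form a reduction of $J$. So there
are $(y_1,w_1),\dots,(y_d,w_d)\in U$ such that $Q=(y_1,\dots,y_d)$ is a reduction
of $J$. By the Huneke--Itoh theorem, $y_iw_j-y_jw_i\in Q\ov Q$. As $Q/Q\ov Q$ is
free over $R/\ov Q$ on $y_1,\dots,y_d$, all $w_i$ lie in $\ov Q=\ov J$. For any
$(y,w)\in U$ we now have $y_iw\in yw_i+\ov{J^2}=\ov{J^2}$. Thus
$Qw\subseteq\ov{J^2}$, and $w\in\ov J$ by the valuative criterion. Hence
$J_ix_i\subseteq\ov{J_iI_i}$, and the same criterion gives $x_i\in\ov{I_i}$.
\end{proof}

\begin{lemma}\label{good}
If $\ba$ is good, then $L^j_{\bm}=0$ for all $j<d$ and $\bm\geq\zero$.
\end{lemma}
\begin{proof}
We claim that, in each degree $\bm\geq\zero$, the Koszul complex on
$T_1,\dots,T_l$ has cohomology only in degree $l$. This is clear for $l=0$.
Assume it for some $l<d$. Since $\ba$ is good, the top cohomology embeds in
$R/(a_1,\dots,a_l)$, on which $a_{l+1}$ is a nonzerodivisor. The mapping cone
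sequence gives the claim for $l+1$. Hence $H^j(K_{\bm}(\one))=0$ for $j<d$. By
\eqref{les} and induction on $|\bk|$, the same holds for all $K_{\bm}(\bk)$. Now
use \eqref{limit}.
\end{proof}

The module $N_{\bn}(\bk)$ makes sense for arbitrary elements $a_i\in I_i$.

\begin{lemma}\label{spec}
Fix $\bn$ and $\bk$. If $N_{\bn}(\bk)=0$ for one choice of $a_i\in I_i$, then this
holds for $\ba^*$. If it holds for $\ba^*$, then it holds for general $\ba$.
\end{lemma}
\begin{proof}
By Nakayama's lemma, $N_{\bn}(\bk)=0$ if and only if the map
$\bigoplus_iF(\bn+\bk-k_i\be_i)\otimes\kappa\to F(\bn+\bk)\otimes\kappa$ given by
the $a_i^{k_i}$ is onto. Its matrix is a specialization of a matrix over
$\kappa[z]$. For $\ba^*$ the condition is that this matrix has full rank over
$\kappa(z)$.
\end{proof}

The same argument shows that $\ba^*$ is a joint reduction.

\section{Local Cohomology of Multigraded Rees Algebras}

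\begin{proof}[Proof of Theorem \ref{A}(a)]
The assertion about good joint reductions is Lemma \ref{good}. By the hypothesis
and Lemma \ref{low}(b), the spectral sequence \eqref{ss} is concentrated in the
row $j=d$. Hence $H^j(K_{\bn}(\bk))=0$ for $j<d$, and $N_{\bn}(\bk)$ embeds in
$E_1^{0,d}=L^d_{\bn}$. By Lemma \ref{low}(a),
$$\chi_{\bn}(\bk)=\lm(N_{\bn}(\bk))\leq\lm(L^d_{\bn}).$$
On the other hand $\lm(L^d_{\bn})\leq\liminf_k\lm(N_{\bn}(k\one))$ by
\eqref{limit}. This proves the length formula, and with it the equivalence of (1)
and (2). If (2) holds, then all $N_{\bn}(\bk)$ vanish. Lemma \ref{allk} completes
the proof.
\end{proof}

Without the hypothesis of part (a), the maps in the direct system \eqref{limit}
need not be injective. Instead we prove a finite generation statement, which is
valid for graded modules over any Noetherian ring.

Let $D$ be a Noetherian ring and $S=D[x_{ij}]$ a polynomial ring in finitely many
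variables, with $\deg x_{ij}=\be_i$ for $1\leq i\leq d$. For an $\NN^d$-graded
$S$-module $M$ and $T_i\in S_{\be_i}$, put
$$N(\bk)=[M/(T_1^{k_1},\dots,T_d^{k_d})M]_{\bk}.$$
As before, $T_i$ maps $N(\bk)$ to $N(\bk+\be_i)$, and the direct limit is
$[H^d_{(T)}(M)]_{\zero}$.

\begin{lemma}\label{gen}
Suppose that $M$ is generated in degrees at most $c\one$, where $c\geq1$. For
$\bk\geq c\one$ let $\fb_{\bk}=(T_j:k_j>c)+(T_j^c:k_j=c)$.

{\rm(a)} If $[M/\fb_{\bk}M]_{\bl}=0$ for some $\bl$ with $c\one\leq\bl\leq\bk$,
then $N(\bk)=\sum_{k_j>c}T_jN(\bk-\be_j)$.

{\rm(b)} If $N(\bl)=0$ for all $\bl\in\{c,c+1\}^d$, then $N(\bk)=0$ for all
$\bk\geq c\one$.
\end{lemma}
\begin{proof}
In (a) we have $M_{\bk}=S_{\bk-\bl}M_{\bl}\subseteq\fb_{\bk}M$, which gives the
assertion. For (b), apply (a) with $l_j=\min(k_j,c+1)$ and induct on $|\bk|$.
\end{proof}

\begin{theorem}\label{generic}
Let $M$ be a finitely generated $\NN^d$-graded $S$-module. Let $z_{ij}$ be
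indeterminates of degree zero, $T_i=\sum_jz_{ij}x_{ij}$, and let $\Sigma$ be any
multiplicative subset of $D[z]$. Put $M^*=\Sigma^{-1}M[z]$. If
$[H^d_{(T)}(M^*)]_{\zero}=0$, then
$$N(\bk)=[M^*/(T_1^{k_1},\dots,T_d^{k_d})M^*]_{\bk}=0
\quad\text{for all }\bk\gg\zero.$$
\end{theorem}
\begin{proof}
We induct on $d$. For $d=0$ the hypothesis and the conclusion both say $M^*=0$.
Let $d\geq1$, and put
$$E^i(\bk)=[M^*/(T_i,\ T_j^{k_j}:j\neq i)M^*]_{\bk}.$$

\emph{Step 1. There is a $c$ such that, for each $i$ and any fixed $k_j\geq c$
$(j\neq i)$, we have $E^i(\bk)=0$ for $k_i\gg0$.}

By symmetry take $i=1$. Write $z=(z_1,z')$, where $z_1=(z_{1j})_j$, and put
$T'=(T_2,\dots,T_d)$ and $\bk'=(k_2,\dots,k_d)$. Multiplication by $T_1$ is onto
on the top local cohomology. So $[H^d_{(T)}(M^*)]_{k\be_1}=0$ for all $k\geq0$.
Fix a variable $x=x_{1l}$. It follows that $[H^d_{(T)}(M^*)_x]_{\zero}=0$.

For a graded module $V$, let $V_{(x)}$ be the sum of the components of $V_x$
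whose first degree is zero. Put $D_1=D[x_{1j}/x:j\neq l]$. Then $M_{(x)}$ is a
finitely generated $\NN^{d-1}$-graded module over $D_1[x_{ij}:i\geq2]$. Let
$$\tau=T_1/x\in D_1[z_1],\qquad
\mathcal H=[H^{d-1}_{(T')}(M_{(x)}[z'])]_{\zero}.$$
From the \v Cech complex we obtain
$$H^1_{(\tau)}(\Sigma^{-1}\mathcal H[z_1])=[H^d_{(T)}(M^*)_x]_{\zero}=0.$$
The polynomial $\tau$ is monic in $z_{1l}$. So it is a nonzerodivisor on
$\mathcal H[z_1]$, and hence on $\Sigma^{-1}\mathcal H[z_1]$. Therefore
$\Sigma^{-1}(\mathcal H[z_1]/\tau\mathcal H[z_1])$ embeds in the module just
displayed, and so it is zero.

Now put $D_2=D_1[z_1]/(\tau)$ and $M_2=M_{(x)}\otimes_{D_1}D_2$. Let $M_2^*$ be
the localization of $M_2[z']$ at the image of $\Sigma$ in $D_2[z']$. Then
$M_2^*=(M^*/T_1M^*)_{(x)}$. As top local cohomology is right exact,
$$[H^{d-1}_{(T')}(M_2^*)]_{\zero}
=\Sigma^{-1}(\mathcal H[z_1]/\tau\mathcal H[z_1])=0.$$
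By induction, $[M_2^*/(T_2^{k_2},\dots,T_d^{k_d})M_2^*]_{\bk'}=0$ for
$\bk'\geq c\one$, and we may take the same $c$ for all $l$. For such a $\bk'$,
the module $\bigoplus_{k_1}E^1(k_1,\bk')$ is finitely generated over
$(\Sigma^{-1}D[z])[x_{11},x_{12},\dots]$. We have just shown that its
localization at each $x_{1l}$ is zero. So it vanishes in large degrees.

\emph{Step 2.} Enlarge $c$ so that $c\geq1$ and $M$ is generated in degrees at
most $c\one$. By Step 1 there is a $b>c$ such that, for all $i$, we have
$E^i(\bl)=0$ whenever $l_i>b$ and $l_j\in\{c,c+1\}$ for $j\neq i$.

Let $\bk\geq c\one$ with $k_i>b$ for some $i$. Put $l_i=k_i$ and
$l_j=\min(k_j,c+1)$ for $j\neq i$. Then $[M^*/\fb_{\bk}M^*]_{\bl}$ is a quotient
of $E^i(\bl)=0$. So Lemma \ref{gen}(a) applies to $\bk$. By induction on $|\bk|$,
$$N(\bk)=\sum_{c\one\leq\bm\leq b\one,\ \bm\leq\bk}T^{\bk-\bm}N(\bm)
\quad\text{for all }\bk\geq c\one.$$
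There are finitely many $\bm$ here, each $N(\bm)$ is a finite
$\Sigma^{-1}D[z]$-module, and the direct limit of the $N(\bk)$ is zero. So there
is an $h$ with $(T_1\cdots T_d)^hN(\bm)=0$ for all these $\bm$. Hence $N(\bk)=0$
for $\bk\geq(b+h)\one$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(b)]
Take $D=R$, $\Sigma=R[z]\setminus\m R[z]$ and
$M=\bigoplus_{\bk\geq\zero}F(\bn+\bk)$, with $x_{ij}$ acting as $y_{ij}t_i$.
Theorem \ref{generic} shows that (2) implies (4) for $\ba^*$. The converse is in
Lemma \ref{allk}. By Lemma \ref{gen}(b), a sequence satisfies (4) if and only if,
for some large $c$, the finitely many modules $N_{\bn}(\bl)$ with
$\bl\in\{c,c+1\}^d$ vanish. Lemma \ref{spec} now shows that (4) passes from one
sequence to $\ba^*$, and from $\ba^*$ to general $\ba$. Finally, a sequence which
satisfies (4) is a joint reduction.
\end{proof}

\section{Application to Rees's Theorem in Dimension Three}

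\begin{proof}[Proof of Theorem \ref{B}]
By Lemma \ref{low}, the complex $K_{\zero}(\bk)$ has cohomology only in degree
$3$, and
\begin{equation}\label{len3}
\lm(N_{\zero}(\bk))=\chi_{\zero}(\bk)\quad\text{for all }\bk\geq\one.
\end{equation}
The right side does not depend on the joint reduction.

(a) The equivalence of (i) and (ii) follows from \eqref{len3} and Lemma
\ref{allk}.

(i)$\Rightarrow$(iv): All the complexes $K_{\zero}(\bk)$ are exact. By
\eqref{les}, if $K_{\bm}(\bk)$ is exact for all $\bk$, then so is
$K_{\bm+\be_i}(\bk)$. Hence $K_{\bm}(\bk)$ is exact for all $\bm\geq\zero$ and
$\bk\geq\one$, and \eqref{limit} gives (iv).

(iv)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i): Take $\bn=\zero$ in \eqref{ss}. The terms $E_1^{0,3}$ and
$E_1^{1,2}$ vanish by (iii). The terms $E_1^{2,1}$ and $E_1^{3,0}$ vanish by
Lemma \ref{low}(b). So $N_{\zero}(\bk)=0$ for all $\bk\geq\one$.

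(b) Assume (1). By \eqref{len3}, $N_{\zero}(k\one)=0$ for all large $k$. By Lemma
\ref{spec} the same holds for $\ba^*$, which therefore satisfies (2). Next assume
(2) for $\ba^*$. By Theorem \ref{A}(b), some joint reduction in $R$ satisfies
(4). By \eqref{len3}, so does $\ba$. Finally, (4) for $\ba$ implies (1) by
\eqref{len3}.
\end{proof}

\section{Vanishing of $\ov e_d(I)$}

We first record what the conditions mean for a single ideal.

\begin{remark}\label{single}
Let $I_1=\dots=I_d=I$ and $\bn=\zero$. Then $\ba$ is a joint reduction if and
only if $Q=(\ba)$ is a reduction of $I$. Condition (3) says $\ov r_Q(I)\leq d-1$.
The $d$-th difference of $\ov P_I$ with step $k$ is $e(I)k^d$, so $\Phi_{\zero}$
is the constant $\ov e_d(I)$.

For $\bm\geq\zero$, the degree $\bm$ part of the \v Cech complex on the $a_it_i$
is the degree $|\bm|$ part of the \v Cech complex of
$\ov{\mathcal R}=\bigoplus_{n\geq0}\ov{I^n}t^n$ on the $a_it$. Thus
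$L^j_{\bm}\cong[H^j_{\ov{\mathcal R}_+}(\ov{\mathcal R})]_{|\bm|}$ does not depend
on $\ba$. In particular $L^d_{\zero}\cong H^{d-1}(X,\OO_X)$ for
$X=\operatorname{Proj}\ov{\mathcal R}$. For $\ba^*$ these modules are tensored
with $R^*$.
\end{remark}

Let $\kappa$ be any infinite field and $d\geq3$. Put $S=\kappa[x_1,\dots,x_d]$,
$\m=(x_1,\dots,x_d)$ and $R=S_{\m}$. We use the same letter for an $\m$-primary
ideal of $S$ and its extension to $R$. Fix integers
$1\leq p_1\leq\dots\leq p_{d-1}\leq q$ and distinct nonzero
$\gamma_1,\gamma_2,\ldots\in\kappa$. Put
$$f_i=\prod_{j=1}^{p_i}(x_i-\gamma_jx_d),\qquad \fa=(f_1,\dots,f_{d-1}),\qquad
I=I(\bp;q)=\sum_if_i\m^{q-p_i}+\m^{q+1}.$$
The complete intersection $\fa$ is the ideal of a set $Z$ of
$\nu=p_1\cdots p_{d-1}$ rational points in $\mathbb P^{d-1}$. Let $\Gamma=S/\fa$,
$\sigma=\sum(p_i-1)$ and $\delta(s)=\nu-\dim_\kappa\Gamma_s$. The Hilbert series
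of $\Gamma$ is $\prod_i(1-t^{p_i})/(1-t)^d$. So $\delta(s)=0$ for $s\geq\sigma$,
$\delta(s)>0$ for $s<\sigma$, and $\delta(\sigma-1)=1$. When $d=3$ we write
$x,y,z$ for the variables and $f,g$ for $f_1,f_2$.

\begin{lemma}\label{family}
For all $n,u\geq0$ the ideal $I^n\m^u$ is complete, and
\begin{gather*}
I^n\m^u=\bigoplus_{j\geq0}[\fa^{n-j}]_{qn+u+j},\\
\lm(R/I^n\m^u)=\binom{qn+u+d-1}{d}+\nu\binom{n+d-1}{d}
-\sum\delta(u+s(i,j,\alpha)).
\end{gather*}
The last sum runs over $i,j\in\NN$ and $\alpha\in\NN^{d-1}$ with
$i+j+|\alpha|=n-1$, and
\begin{equation}\label{degree}
s(i,j,\alpha)=qn+j-\alpha\cdot\bp=q+qi+(q+1)j+\sum_l\alpha_l(q-p_l).
\end{equation}
\end{lemma}
\begin{proof}
Expanding the product gives
$$I^n\m^u=\sum_{j=0}^n\ \sum_{|\alpha|=n-j}f^\alpha\m^{qn+u+j-\alpha\cdot\bp}
=\sum_{j=0}^n[\fa^{n-j}]_{\geq qn+u+j}.$$
This proves the first formula.

The powers of the complete intersection $\fa$ are unmixed. So
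$\fa^m=\bigcap P^m$, where $P$ runs over the ideals of the points of $Z$. Given
$P$, choose linear coordinates with $P=(y_1,\dots,y_{d-1})$. Let $\omega_P$ be
the grading in which $y_1,\dots,y_{d-1}$ have degree $2$ and $y_d$ has degree
$1$. The first formula says that
\begin{equation}\label{weights}
I^n\m^u=S_{\geq qn+u}\ \cap\ \bigcap_PS_{\omega_P\geq(q+1)n+u}.
\end{equation}
In a reduced $\NN$-graded ring, the components of degree at least a given number
form a complete ideal. So $I^n\m^u$ is complete.

Finally, $\fa^m/\fa^{m+1}$ is $\Gamma$-free on the $f^\alpha$ with $|\alpha|=m$.
Hence
$$\lm(R/I^n\m^u)=\dim_\kappa S_{<qn+u}
+\sum_{j+|\alpha|<n}\dim_\kappa\Gamma_{qn+u+j-\alpha\cdot\bp},$$
and this sum has $\binom{n+d-1}{d}$ terms.
\end{proof}

Suppose that $q>p_{d-1}$. Then $s(i,j,\alpha)\geq q+n-1$. So the number
$w_n=\sum\delta(s(i,j,\alpha))$ is zero for large $n$, and
\begin{equation}\label{poly}
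\ov P_I(n)=\binom{qn+d-1}{d}+\nu\binom{n+d-1}{d},\qquad
\lm(R/I^n)=\ov P_I(n)-w_n\quad(n\geq0).
\end{equation}
Setting $n=0$ gives $\ov e_d(I)=0$. For $d=3$, setting $n=-1$ gives
$\ov e_2(I)=\binom q3$. In that case the associated graded ring $G(I)$ has
Hilbert series $h(t)/(1-t)^3$, where
\begin{equation}\label{hpoly}
h(t)=\ov e_0(I)+\ov e_1(I)(t-1)+\binom q3(t-1)^2
-(t-1)^4\sum_{n\geq1}w_nt^{n-1}.
\end{equation}

\begin{theorem}\label{segre}
Let $p_1=\dots=p_{d-1}=p\geq2$ and $q=p+1$, so that $I=\m\fa+\m^{p+2}$. Then $I$
is normal, $\ov e_d(I)=0$, and $\ov r_Q(I)\geq p-1$ for every minimal reduction
$Q$ of $I$.
\end{theorem}
\begin{proof}
Only the last assertion remains to be proved. By Lemma \ref{family}, the algebra
$$C=\bigoplus_nI^n/(I^n\cap\m^{qn+1})=\bigoplus_n[\fa^n]_{qn}$$
has $C_n=\sum_{|\alpha|=n}S_nf^\alpha$. It is therefore a quotient of the Segre
product $C'=\bigoplus_nS_n\otimes\kappa[Y_1,\dots,Y_{d-1}]_n$. For $n<p$ we have
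$S_n=\Gamma_n$, and the $f^\alpha$ are a $\Gamma$-basis of $\fa^n/\fa^{n+1}$. So
$C'_n\to C_n$ is bijective for $n<p$.

Suppose that $I^{p-1}=QI^{p-2}$. Then there are $d$ elements of $C'_1$ which
generate an ideal containing $C'_{p-1}$. This forces $\dim C'\leq d$. But
$\dim C'=2d-2>d$.
\end{proof}

The next lemma raises the dimension. Recall that if the associated graded ring of
a normal ideal has Hilbert series $h(t)/(1-t)^d$, then $\ov e_i$ is the
coefficient of $(t-1)^i$ in $h(t)$ for $i\leq d$.

\begin{lemma}\label{join}
Let $I=I(\bp;q)\subset S=\kappa[x,y,z]$. Let $B$ be a reduced Cohen-Macaulay
standard graded $\kappa$-algebra with Hilbert series $h_B(t)/(1-t)^{\dim B}$. Let
$R'$ be the localization of $S\otimes_\kappa B$ at its homogeneous maximal ideal,
and $I'=(I,B_+)R'$. Then $R'$ is analytically unramified and Cohen-Macaulay, $I'$
is normal, and $G(I')\cong G(I)\otimes_\kappa B$. If $B$ is a polynomial ring and
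$Q'=(Q,B_+)R'$ for a minimal reduction $Q$ of $I$, then
$\ov r_{Q'}(I')=\ov r_Q(I)$.
\end{lemma}
\begin{proof}
The ring $R'$ is reduced, excellent and Cohen-Macaulay. In $S\otimes B$ we have
$(I,B_+)^n=\bigoplus_jI^{n-j}\otimes B_j$, which gives the isomorphism. Extend the
gradings in \eqref{weights} to $S\otimes B$, giving $B_1$ degree $q$ in the
standard grading and degree $q+1$ in each $\omega_P$. Then \eqref{weights} with
$u=0$ describes $(I,B_+)^n$, so $I'$ is normal. In the last case
$I'^n/Q'I'^{n-1}\cong I^n/QI^{n-1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
Take the ideal $I\subset\kappa[x,y,z]$ of Theorem \ref{segre} with $p=r+1$, and
adjoin $d-3$ variables as in Lemma \ref{join}. Then $I'$ is normal and
$\ov e_3(I')=\ov e_3(I)=0$. The ring $C\otimes B$ is a quotient of $G(I')$, and it
agrees with $C'\otimes B$ in degrees less than $p$. Since $\dim C'\otimes B=d+1$,
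the proof of Theorem \ref{segre} gives $\ov r_{Q'}(I')\geq r$ for every minimal
reduction $Q'$.

The displayed ideal is $I(4,4;5)$, with $\gamma_1,\dots,\gamma_4$ the fourth roots
of unity. Here $\nu=16$, $\sigma=6$, $w_1=\delta(5)=1$, and $w_n=0$ for $n\geq2$.
Thus $\lm(R/I)=50$, and for $n\geq2$
$$\lm(R/I^n)=\binom{5n+2}{3}+16\binom{n+2}{3}
=141\binom{n+2}{3}-100\binom{n+1}{2}+10n.$$
So $h(t)=50+84t+4t^2+4t^3-t^4$. Since a coefficient is negative, $G(I)$ is not
Cohen-Macaulay.
\end{proof}

\begin{remark}
This ideal satisfies $\ov e_2=\ov e_1-\ov e_0+\lm(R/I)+1$ and $\ov e_3=0$, the
case studied in \cite[Section 4]{MORT}. Note also that the ideal of Theorem
\ref{segre} is the product of $\m$ and $J=\fa+\m^{p+1}$. If the bigraded Rees
algebra $\ov{\mathcal R}(\m,J)$ is Cohen-Macaulay, then $\m J$ has normal
reduction number at most $d-1$ \cite[Section 5]{MV}. For $p>d$ this fails. So the
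equivalence of $\ov e_d(IJ)=0$ with Cohen-Macaulayness of $\ov{\mathcal R}(I,J)$,
proved there for $d=2$, is false for every $d\geq3$.
\end{remark}

For Theorem \ref{C} we need the cohomology of the blow-up.

\begin{lemma}\label{coh}
Let $q>p_{d-1}$ and $X=\operatorname{Proj}R[It]$. For $n\geq0$ we have
$H^0(X,\OO_X(n))=I^n$ and $H^i(X,\OO_X(n))=0$ for $i\geq2$. Moreover,
compatibly with multiplication by $I$,
$$W_n:=H^1(X,\OO_X(n))\cong\bigoplus_{j\geq0}[H^1_{\m}(S/\fa^{n-j})]_{qn+j}.$$
\end{lemma}
\begin{proof}
We work over $S$ and localize at the end. Let $Y$ be the blow-up of $\m$, with
exceptional divisor $E=\mathbb P^{d-1}$. The ideal $I$ is the product of $\m$ and
another ideal, so $X$ is the blow-up of $Y$ along $I\OO_Y$. We have
$I\OO_Y=\mathcal J\m^q\OO_Y$, where $\mathcal J$ is the ideal of the reduced set
$Z\subset E\subset Y$. Indeed, on the chart $x_d\neq0$, which contains $Z$,
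$$I\OO_Y=x_d^q\,(f_1/x_d^{p_1},\dots,f_{d-1}/x_d^{p_{d-1}},x_d).$$
Thus $X\to Y$ is the blow-up of finitely many closed points of a regular scheme.
So $H^i(X,\OO_X(n))=H^i(Y,I^n\OO_Y)$ for $n\geq0$.

The projection $Y\to\mathbb P^{d-1}$ is affine. By Lemma \ref{family} it sends
$I^n\OO_Y$ to $\bigoplus_{j\geq0}\mathcal I_Z^{n-j}(qn+j)$, where $\mathcal I_Z$
is the ideal sheaf of $Z$ in $\mathbb P^{d-1}$. The assertions follow, since $Z$
is finite and the powers of $\fa$ are saturated.
\end{proof}

\begin{theorem}\label{depend}
Let $d=3$, $p\geq5$, $q=2p$ and $I=I(p,q-1;q)$. Then $w_n>0$ exactly for
$1\leq n\leq p-3$. There are minimal reductions $Q_1,Q_2$ of $I$ with
$\ov r_{Q_1}(I)\leq3$ and $\ov r_{Q_2}(I)=p-1$.
\end{theorem}
\begin{proof}
Here $\sigma=q+p-3$. By \eqref{degree}, $s(i,j,\alpha)\geq\sigma$ unless $i=j=0$
and $\alpha=(0,n-1)$. In that case $s(i,j,\alpha)=q+n-1$. This gives the first
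assertion.

The module $S/\fa^{n-j}$ has a filtration with quotients
$\Gamma f^{\alpha_1}g^{\alpha_2}$, which are Cohen-Macaulay of dimension one. So
$W_n$ has a filtration with quotients $[H^1_{\m}(\Gamma)]_{s(i,j,\alpha)}$, of
dimension $\delta(s(i,j,\alpha))$. Hence for $n\geq1$ the map
$g^{n-1}\colon\Gamma\to S/\fa^n$ induces an isomorphism
$[H^1_{\m}(\Gamma)]_{q+n-1}\cong W_n$. As $\Gamma$ has canonical module
$\Gamma(\sigma-1)$, the $\kappa$-dual of $W_n$ is $\Gamma_{p-3-n}=S_{p-3-n}$.

Every $a\in I$ can be written as $a=g\ell+f\varphi+b$ with $\ell\in S_1$,
$\varphi\in S_p$ and $b\in\m^{q+1}$, and $\ell$ is unique. The element $b$ kills
$W_n$, since $W_n$ and $W_{n+1}$ are concentrated in degrees $qn$ and $q(n+1)$.
The element $f\varphi$ kills $W_n$, since it acts through the quotient with
$\alpha=(1,n-1)$, which is zero. So $a\colon W_n\to W_{n+1}$ is dual to
multiplication by $\ell$.

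Let $Q=(a_1,a_2,a_3)$ be a reduction of $I$, with associated linear forms
$\ell_1,\ell_2,\ell_3$. The Koszul complex
$$0\to\OO_X(n-3)\to\OO_X(n-2)^3\to\OO_X(n-1)^3\to\OO_X(n)\to0$$
is exact. Let $n\geq4$, and let $\mathcal E$ be the kernel of the last nonzero
map. By Lemma \ref{coh}, $I^n/QI^{n-1}$ is the kernel of
$H^1(X,\mathcal E)\to W_{n-1}^3$, and $H^1(X,\mathcal E)$ is the cokernel of
$W_{n-3}\to W_{n-2}^3$. So $I^n/QI^{n-1}$ is the homology of
$W_{n-3}\to W_{n-2}^3\to W_{n-1}^3$. Dualizing, we get
\begin{equation}\label{dual}
\lm(I^n/QI^{n-1})=\dim_\kappa[H_1(\ell_1,\ell_2,\ell_3;S)]_{p-n}
\quad\text{for }n\geq4.
\end{equation}
Three general elements of $I$ generate a reduction $Q_1$ and have independent
$\ell_i$. By \eqref{dual}, $\ov r_{Q_1}(I)\leq3$. Now let
$$Q_2=(gz,\ \ gy+fz^p+z^{q+1},\ \ fx^p).$$
The initial forms $gz$, $gy+fz^p$, $fx^p$ have no common zero outside $Z$. Indeed,
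at such a zero $f=0$ would give $g\neq0$ and then $y=z=0$, which is absurd. And
$f\neq0$ would give $x=0$, $z\neq0$, $g=0$ and then $fz^p=0$, which is also
absurd. At a point of $Z$ we have $xz\neq0$. There the three generators, divided
by $z^q$, generate $(g/z^{q-1},f/z^p,z)=\mathcal J$. Hence $Q_2\OO_Y=I\OO_Y$ along
$E$, and $Q_2$ is a reduction of $I$.

For $Q_2$ we have $(\ell_1,\ell_2,\ell_3)=(z,y,0)$, so the Koszul homology in
\eqref{dual} is $\kappa[x](-1)$. It is nonzero in degree $p-n$ exactly when
$n\leq p-1$. Thus $\ov r_{Q_2}(I)=p-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We use Remark \ref{single} throughout.

(a) Take the ideal of Theorem \ref{segre} with $p=d+1$. Then $\ov e_d(I)=0$ and
$\ov r_Q(I)\geq d$ for all $Q$. By Lemma \ref{coh}, $H^{d-1}(X,\OO_X)=0$.

(b) Take the ideal of Theorem \ref{depend} with $p=d+1$, and adjoin $d-3$
variables as in Lemma \ref{join}. Then $\ov r_{Q_1'}(I')\leq3\leq d-1$ and
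$\ov r_{Q_2'}(I')=d$. The polynomial $\sum w_nt^{n-1}$ has degree $d-3$ and
positive coefficients. By \eqref{hpoly}, the coefficient $\ov e_d(I')$ of
$(t-1)^d$ in $h(t)$ is negative.

(c) Choose $q\geq5$ with $c=\binom q3-\binom{d-1}2\geq0$, and let
$I=I(4,q-1;q)\subset\kappa[x,y,z]$. Then $\sigma=q+1$, so $w_1=1$ and $w_n=0$ for
$n\geq2$. Put $m=\max(1,d-4)$. The Artinian ring
$$\kappa[u_0,\dots,u_c]/(u_iu_j\ (i<j),\ \ u_0^{d-1},\ \ u_i^{m+1}\ (i\geq1))$$
has Hilbert series $h_B(t)=\sum_{i=0}^{d-2}t^i+c\sum_{i=1}^mt^i$. Replace each
pure power $u_i^s$ by $u_i(u_i-\gamma_1v)\cdots(u_i-\gamma_{s-1}v)$, where $v$ is
a new variable. This is Hartshorne's lifting \cite{Ha}. It gives the coordinate
ring of a finite set of points, with Hilbert series $h_B(t)/(1-t)$. Adjoin $d-4$
variables to this ring to obtain $B$, and form $R'$ and $I'$ as in Lemma
\ref{join}. Then $\dim R'=d$.

As a polynomial in $t-1$, $h_B$ is monic of degree $d-2$, and its coefficient of
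$(t-1)^{d-4}$ is $\binom{d-1}2+c=\binom q3$. By \eqref{hpoly}, the coefficient of
$(t-1)^d$ in $h(t)h_B(t)$ is $\binom q3-\binom q3=0$. So (1) holds.

Let $Q$ be a minimal reduction of $I$. By \eqref{poly},
$$\lm(I^2/QI)=\ov e_0(I)+3\lm(R/I)-\lm(R/I^2)=\binom q3-3>0.$$
So $I^2\not\subseteq Q$ by the Huneke--Itoh theorem. Let $\theta$ be a linear
system of parameters of $B$. Then $Q'=(Q,\theta)=(a_1,\dots,a_d)$ is a reduction
of $I'$. The subset $I^2B_{d-2}$ of $I'^d$ has nonzero image in
$R'/Q'=R/Q\otimes_\kappa B/\theta B$. Choose $b\in I'^d\setminus Q'$. Since the
$a_i$ form a regular sequence,
$b(a_1\cdots a_d)^{k-1}\notin(a_1^k,\dots,a_d^k)$ for all $k$. By \eqref{limit},
$L^d_{\zero}\neq0$.
\end{proof}

We finish with three examples in dimension three. In each, $\ov H$ is a polynomial
of degree three minus a correction given by Lemma \ref{family}. The polynomial
contributes $e(\bI)k_1k_2k_3$ to the alternating sum in $\chi_{\zero}(\bk)$, so
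$\chi_{\zero}(\bk)$ is determined by the correction.

\begin{example}
\emph{The Hilbert function in Theorem \ref{B}(a) cannot be replaced by Hilbert
polynomials.} By \eqref{poly}, the ideals $I(6,6;10)$ and $I(4,9;10)$ have the
same normal Hilbert polynomial. For the first, all $w_n$ vanish. So
$\chi_{\zero}=0$ for the triple $(I,I,I)$, and the normal joint reduction number
is zero. For the second, $w_1=1$ and $w_n=0$ for $n\geq2$. So
$\chi_{\zero}(\one)=3$, and the normal joint reduction number is not zero.
\end{example}

\begin{example}
\emph{Condition {\rm(1)} cannot be replaced by $\Phi_{\zero}(0)=0$.} Let
$I=I(3,3;3)$ and consider the triple $(I,\m,\m)$. The last sum in Lemma
\ref{family} equals $n$ if $u=0$, and vanishes if $u>0$. Hence
$\chi_{\zero}(\bk)=k_1$ and $\Phi_{\zero}(k)=k$. So the alternating sum of the
$\ov e_3(I_A)$ used in \cite{MPV} is zero, but (4) fails for every joint
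reduction.
\end{example}

\begin{example}
\emph{The generic joint reduction cannot be replaced by an arbitrary one in
Theorems \ref{A}(b) and \ref{B}(b).} Let $I=I(3,4;4)$, an ideal of the type
considered in \cite{HH}, and take the triple $(I,\m,\m)$. The last sum in Lemma
\ref{family} equals $1$ if $u=0$ and $n\geq1$, and vanishes otherwise. By
\eqref{len3}, $N_{\zero}(r,s,t)$ has length one for all $r,s,t\geq1$. So (1) and
(4) fail.

The elements $y,z$ generate $\m\OO_Y$ at every point of $E$ except $(1:0:0)$, and
$xf$ generates $I\OO_Y$ at that point. So $(xf,y,z)$ is a joint reduction. Suppose
that $xf\colon N_{\zero}(r,s,t)\to N_{\zero}(r+1,s,t)$ is onto. Then
$$I^{r+1}\m^{s+t}=xfI^r\m^{s+t}+y^sI^{r+1}\m^t+z^tI^{r+1}\m^s.$$
Take the components of lowest degree, reduce modulo $f$, and cancel $g^{r+1}$.
This gives $S_{s+t}\subseteq(f,y^s,z^t)$, which is false because
$x^2y^{s-1}z^{t-1}\notin(f,y^s,z^t)$. So all these maps are zero, and
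$L^3_{\zero}=0$ for this joint reduction.
\end{example}

\end{document}
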